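\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\title[The positive mass theorem with corners]{A short proof of the
positive mass theorem with corners and its rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of McFeron and Sz\'ekelyhidi that a
metric with corners which satisfies Miao's curvature conditions and has
zero mass is Euclidean. The smooth positive mass inequality gives a bound
for the variation of the Einstein--Hilbert action in terms of the mass.
When the mass vanishes, this bound forces the harmonic coordinates to be
an isometry. No geometric flow, spinors or synthetic curvature theory is
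needed.
\end{abstract}

\maketitle

\section{Introduction}
According to the positive mass theorem, non-negative scalar curvature
forces the ADM mass~\cite{ADM61} of an asymptotically flat manifold to be
non-negative. For smooth metrics this is due to
Schoen-Yau~\cite{SY79,Sch89} in dimensions up to 7 and to
Witten~\cite{Wit81} on spin manifolds. For arbitrary dimensions see
Brendle-Wang~\cite{BW26}.

Miao~\cite{Miao02} extended the theorem to metrics with corners. Let $M$
be a connected smooth manifold of dimension $n\geqslant3$, and let
$\Omega\subset M$ be a compact domain with smooth boundary $\Sigma$, whose
complement is diffeomorphic to the exterior of a ball in $\mathbf{R}^n$. A
metric $g$ has \emph{corners along} $\Sigma$ if it is Lipschitz on $M$ and
$C^{2,\alpha}$ on each side of $\Sigma$. (We only use that $g$ is $C^2$
off $\Sigma$, and $C^1$ up to $\Sigma$ from each side.) Let $H(\Sigma_-)$
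and $H(\Sigma_+)$ be the mean curvatures of $\Sigma$ computed from inside
and from outside $\Omega$, both for the unit normal $\nu$ leaving
$\Omega$. The curvature condition at the corner is
\begin{equation}\label{eq:H}
  H(\Sigma_-)\geqslant H(\Sigma_+).
\end{equation}

\begin{thm}[Miao~\cite{Miao02}]\label{thm:Miao}
  Assume that the positive mass inequality holds for smooth metrics on
  $M$. Let $g$ have corners along $\Sigma$ and be asymptotically flat in
  $C^2_\delta$, with $\delta>(n-2)/2$. If the scalar curvature $R(g)$ is
  non-negative and integrable on $M\setminus\Sigma$ and \eqref{eq:H}
  holds, then $m(g)\geqslant0$.
\end{thm}

Miao settled the case of equality in dimension 3. Our main purpose is to
give a short proof of the general case. Theorem~\ref{thm:Miao} will be
reproved on the way.

\begin{thm}[McFeron-Sz\'ekelyhidi~\cite{MS12}]\label{thm:zeromass}
  If $m(g)=0$ in Theorem~\ref{thm:Miao}, then $g=\phi^*g_{Eucl}$ for a
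  diffeomorphism $\phi:M\to\mathbf{R}^n$ of class $C^{1,1}$, and in
  particular of class $C^{1,\alpha}$.
\end{thm}

On spin manifolds such results can be obtained by Witten's method, see
Shi-Tam~\cite{ST02} and Lee-LeFloch~\cite{LL15}. Without the spin
assumption we know of two approaches. The original proof~\cite{MS12}
starts the Ricci-DeTurck flow at $g$, and controls the decay, the scalar
curvature and the mass along the flow. Lee-Litzinger-Simon~\cite{LLS26}
have extended this to much rougher metrics. The second approach, which is
the closest to ours, is that of Hafemann~\cite{Haf26} and
Graf-Hafemann~\cite{GH26}. It builds on Jiang-Sheng-Zhang~\cite{JSZ22},
and it also applies to rougher metrics than those considered here. In
\cite{Haf26} a commutator estimate controls the curvature of mollified
metrics, and two deformation arguments show that first the scalar
curvature and then the Ricci curvature vanish as distributions. It follows
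that $(M,g)$ is an RCD space. Volume rigidity for such spaces gives an
isometry of metric spaces, and a low regularity Myers-Steenrod theorem
shows that it is differentiable.

Our proof rests instead on one inequality. Let $S$ be the
Einstein--Hilbert action with its divergence term removed, so that it
involves only first derivatives of the metric. Up to sign this is the
Hamiltonian of Regge-Teitelboim~\cite{RT74}. Fix $p=2n$, and write
$\Vert k\Vert=\Vert k\Vert_{W^{1,1}}+\Vert k\Vert_{W^{1,p}}$.

\begin{thm}\label{thm:action}
  Under the assumptions of Theorem~\ref{thm:Miao} there are
  $\epsilon_0,C>0$ such that
  \begin{equation}\label{eq:action}
    m(g)\geqslant S(g+k)-S(g)-C\Vert k\Vert^2
  \end{equation}
  for every compactly supported symmetric 2-tensor $k\in W^{1,p}$ with
  $\Vert k\Vert<\epsilon_0$.
\end{thm}

The case $k=0$ is Theorem~\ref{thm:Miao}, and if $m(g)=0$ then $g$ must be
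a critical point of $S$. The advantage of \eqref{eq:action} is that it
places no curvature condition on $g+k$, and asks for only one derivative
of $k$. For this reason its proof needs no special smoothing near
$\Sigma$. For the same reason we may build $k$ out of $du\otimes du$,
where $u$ is a harmonic coordinate of the singular metric. The first
variation of $S$ then becomes the Bochner formula, and gives
$\nabla^2u=0$. Apart from textbook analysis we use only the smooth positive
mass inequality, without its equality case, and the mapping properties of
the Laplacian on weighted spaces.

Several ingredients come from earlier work. Varying the metric and
correcting it conformally is the method of Schoen-Yau~\cite{SY79}, and
Lemma~\ref{lem:conformal} is a variant of Haslhofer's lower bound for the
mass~\cite{Has11}. The weak form of the scalar curvature and its relation
to \eqref{eq:H} are in Lee-LeFloch~\cite{LL15}. The idea of comparing
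scalar curvatures as quadratic forms appears in
\cite[Section 2]{JSZ22}. The formula for the mass in terms of harmonic
coordinates is Bartnik's~\cite{Bar86}, and such coordinates were recently
used for a different class of singular metrics by
Khuri-Wang-Wang~\cite{KWW26}. What we add is Theorem~\ref{thm:action}, and
the direct passage from it to the isometry.

Section~\ref{sec:prelim} fixes notation and states the results that we
quote. Theorem~\ref{thm:action} is proved in Section~\ref{sec:action}.
Section~\ref{sec:harmonic} contains two identities for harmonic
coordinates, and Section~\ref{sec:main} deduces Theorems~\ref{thm:Miao}
and~\ref{thm:zeromass}.

\section{Preliminaries}\label{sec:prelim}
\subsection{The ADM mass}
Let $x^1,\ldots,x^n$ be smooth functions on $M$ which agree with the
asymptotic coordinates outside a compact set. Choose a smooth metric $h$
and a smooth function $\rho\geqslant1$ which outside a compact set equal
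the Euclidean metric and $|x|$. We write $D$ for the connection of $h$,
and all function spaces are defined using $h$. A tensor $f$ lies in
$C^j_\sigma$ if it is $C^j$ and $|D^if|\leqslant C\rho^{-\sigma-i}$ for
$i\leqslant j$. The corresponding weighted H\"older spaces are denoted by
$C^{j,\alpha}_\sigma$. A metric $\gamma$ is asymptotically flat in one of
these spaces if $\gamma-h$ belongs to it outside a compact set. Its mass
is
\[ m(\gamma)=\lim_{r\to\infty}\int_{\partial B_r}
   (\gamma_{ij,j}-\gamma_{jj,i})\,dS^i. \]

As in \cite{MS12}, the assumption on $M$ in Theorem~\ref{thm:Miao} means
the following: \emph{a smooth metric on $M$ which is asymptotically flat
in $C^{1,\alpha}_\sigma$ with $\sigma>(n-2)/2$, and whose scalar curvature
is non-negative and integrable, has non-negative mass.}

From now on $M$, $g$ and $\delta$ are as in Theorem~\ref{thm:Miao}. We
call a metric \emph{admissible} if it is smooth, asymptotically flat in
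$C^2_\delta$, and has integrable scalar curvature, of any sign.

\subsection{Analysis on asymptotically flat manifolds}
Fix a non-integer $\tau$ with
\[ \frac{n-2}{2}<\tau<\min\{\delta,n-2\}. \]
Note that a term of size $O(\rho^{-2\tau-1})$ contributes nothing to a
flux at infinity. Let $\mathcal{V}$ be the space of locally Lipschitz
functions $v$ with $|v|+\rho|Dv|=O(\rho^{-\tau})$. The Sobolev inequality
\begin{equation}\label{eq:Sobolev}
  \Vert v\Vert_{L^{2n/(n-2)}}\leqslant C\Vert Dv\Vert_{L^2}
\end{equation}
holds for compactly supported $v$ (see \cite[Lemma 3.1]{SY79}, whose proof
works for all $n\geqslant3$). By cutting off, it holds for all
$v\in\mathcal{V}$.

Let $W^{j,p}_\sigma$ be the space with norm
$\sum_{i\leqslant j}\Vert\rho^{\sigma+i-n/p}D^if\Vert_{L^p}$, and put
$L^p_\sigma=W^{0,p}_\sigma$. Since $p=2n$, Morrey's inequality on annuli
gives $W^{2,p}_\sigma\subset C^{1,1/2}_\sigma$. We quote the following
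linear result, which Bartnik states for the larger class of $W^{1,q}$
metrics with $q>n$.

\begin{thm}[{Bartnik~\cite[Proposition 2.2]{Bar86}}]\label{thm:linear}
  Let $\gamma$ be a locally Lipschitz metric on $M$, asymptotically flat
  in $C^2_\delta$. Then $\Delta_\gamma:W^{2,p}_\sigma\to L^p_{\sigma+2}$
  is an isomorphism if $0<\sigma<n-2$, and is surjective if $\sigma<n-2$
  is not an integer.
\end{thm}

\subsection{The action}
For a $C^2$ metric $\gamma$, let $\mu=dV_\gamma/dV_h$ and
$\Gamma^l_{ij}=\frac12\gamma^{lm}(D_i\gamma_{jm}+D_j\gamma_{im}
-D_m\gamma_{ij})$. Then
\[ R(\gamma)=\gamma^{ij}\big(\Ric(h)_{ij}+D_l\Gamma^l_{ij}
   -D_j\Gamma^l_{li}+\Gamma^l_{lm}\Gamma^m_{ij}
   -\Gamma^l_{jm}\Gamma^m_{il}\big). \]
Multiplying by $\mu$ and using the Leibniz rule we get
\begin{equation}\label{eq:R}
  \mu R(\gamma)=\Div_hX(\gamma)+F(\gamma),
\end{equation}
where
\[ X(\gamma)=\mu V,\qquad
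   V^l=\gamma^{ij}\gamma^{lm}(D_j\gamma_{im}-D_m\gamma_{ij}). \]
Here $F(\gamma)$ is the sum of the compactly supported term
$\mu\gamma^{ij}\Ric(h)_{ij}$ and a quadratic form in $D\gamma$, whose
coefficients are smooth functions of $\gamma$. Both $X$ and $F$ make sense
for metrics in $W^{1,p}_{loc}$. Whenever the integrals converge we set
\[ I_\gamma(\psi)=\int_M\big(F(\gamma)\psi-d\psi(X(\gamma))\big)\,dV_h,
   \qquad S(\gamma)=I_\gamma(1). \]
They do converge if $\psi-1\in\mathcal{V}$ and $\gamma$ is admissible or
equal to $g$, since the integrand is then $O(\rho^{-2\tau-2})$.

For a symmetric 2-tensor $k$ write $e=|k|+|Dk|$. The norm $\Vert k\Vert$
controls $\sup|k|$, and it controls $\Vert e\Vert_{L^s}$ for
$1\leqslant s\leqslant p$. As $Dg$ is bounded, for small $\Vert k\Vert$ we
have
\begin{equation}\label{eq:diff}
  |X(g+k)-X(g)|\leqslant Ce,\qquad |F(g+k)-F(g)|\leqslant C(e+e^2).
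\end{equation}
Hence $S(g+k)$ is defined. Because $F$ is quadratic in the first
derivatives, $S(g+k)$ is continuous in $k$ with respect to
$\Vert\cdot\Vert$.

Finally, if $k\in W^{1,p}$ has compact support, we put
\[ S'_\gamma(k)=\int_M\frac{d}{dt}\Big|_{t=0}F(\gamma+tk)\,dV_h. \]
By dominated convergence $S'_g(k)$ is the derivative of $S(g+tk)$ at
$t=0$. The integrand consists of terms of the types $k$,
$k\star D\gamma\star D\gamma$ and $Dk\star D\gamma$, with coefficients
smooth in $\gamma$. So $S'_\gamma(k)$ is continuous under $W^{1,p}_{loc}$
convergence of $\gamma$ and $k$, as long as $k$ is supported in a fixed
compact set.

\section{The mass bounds the variation of the action}\label{sec:action}
We begin with the only computation that involves $\Sigma$.

\begin{lem}\label{lem:parts}
  If $\psi-1\in\mathcal{V}$, then
  \[ m(g)+I_g(\psi)=\int_{M\setminus\Sigma}R(g)\psi\,dV_g
     +2\int_\Sigma\big(H(\Sigma_-)-H(\Sigma_+)\big)\psi\,dA_g. \]
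  In particular $m(g)+I_g(\psi)\geqslant0$ if $\psi\geqslant0$. For an
  admissible metric the same identity holds without the last term.
\end{lem}
\begin{proof}
  Write $[\,\cdot\,]$ for the value on $\Sigma$ from outside minus the
  value from inside. By \eqref{eq:R}, away from $\Sigma$ we have
  \[ \Div_h(\psi X)=\mu R\psi-\big(F\psi-d\psi(X)\big). \]
  Apply the divergence theorem on each side of $\Sigma$. The flux of $X$
  with respect to $h$ is the flux of $V$ with respect to $g$, and near
  infinity $\psi X^i=g_{ij,j}-g_{jj,i}+O(\rho^{-2\tau-1})$. Therefore
  \[ m(g)-\int_\Sigma\psi\,g([V],\nu)\,dA_g
     =\int_{M\setminus\Sigma}R(g)\psi\,dV_g-I_g(\psi). \]
  For an admissible metric $[V]=0$, and the proof is finished.

  Since $g$ is continuous, its derivatives tangent to $\Sigma$ do not
  jump. Hence $[D_ig_{jl}]=\nu_iJ_{jl}$ for a symmetric tensor $J$, where
  $\nu_i=g_{ij}\nu^j$. Let $e_1,\ldots,e_{n-1}$ be a local $g$-orthonormal
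  frame of $\Sigma$. The formula for $V$ gives
  \[ g([V],\nu)=J(\nu,\nu)-\operatorname{tr}_gJ=-\sum_aJ(e_a,e_a). \]
  Since $H=-\sum_ag(\nabla_{e_a}e_a,\nu)$, the formula for $\Gamma$ gives
  $[H]=\frac12\sum_aJ(e_a,e_a)$. Thus $g([V],\nu)=-2[H]$, as required.
\end{proof}

The smooth positive mass inequality is used once, in the next lemma.

\begin{lem}\label{lem:conformal}
  Let $\gamma$ be admissible, and suppose that $\lambda\in\mathbf{R}$
  satisfies
  \[ \int_M|\nabla v|_\gamma^2+R(\gamma)(1+v)^2\,dV_\gamma
     \geqslant\lambda\quad\text{for all }v\in\mathcal{V}. \]
  Then $m(\gamma)\geqslant\lambda$.
\end{lem}
\begin{proof}
  All quantities in this proof refer to $\gamma$. Let $L=-c_n\Delta+R$ be
  the conformal Laplacian, where $c_n=4(n-1)/(n-2)>1$. Taking $v=sw$ in
  the hypothesis and letting $s\to\infty$, we find that
  $\int|\nabla w|^2+Rw^2\,dV\geqslant0$. It follows that
  \begin{equation}\label{eq:coercive}
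    \int_Mc_n|\nabla w|^2+Rw^2\,dV>0
    \quad\text{for all non-zero }w\in\mathcal{V}.
  \end{equation}

  Since $R=O(\rho^{-\delta-2})$, multiplication by $R$ is a compact
  operator $W^{2,p}_\tau\to L^p_{\tau+2}$, by Rellich's theorem. So by
  Theorem~\ref{thm:linear}, $L$ is Fredholm of index zero between these
  spaces. Integration by parts and \eqref{eq:coercive} show that it is
  injective, hence invertible. Let $v\in W^{2,p}_\tau\subset\mathcal{V}$
  solve $Lv=-R$. Then $u=1+v$ is smooth, tends to 1 at infinity, and
  satisfies $Lu=0$. Testing this equation against the compactly supported
  function $w=\min\{u,0\}$, we get $w=0$ from \eqref{eq:coercive}. The
  strong maximum principle now gives $u>0$.

  The metric $u^{4/(n-2)}\gamma$ is smooth, scalar flat, and
  asymptotically flat in $C^{1,1/2}_\tau$. From the positive mass
  inequality, the definition of the mass, and $Lu=0$, we obtain
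  \[ \begin{aligned}
    0\leqslant m\big(u^{4/(n-2)}\gamma\big)
      &=m(\gamma)-c_n\lim_{r\to\infty}\int_{\partial B_r}u\,u_{,i}\,dS^i\\
      &=m(\gamma)-\int_Mc_n|\nabla v|^2+R(1+v)^2\,dV
       \leqslant m(\gamma)-\lambda.
  \end{aligned} \]
  This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:action}]
  We first prove \eqref{eq:action} when $\gamma=g+k$ is admissible and
  $\epsilon=\Vert k\Vert<\epsilon_0$, without requiring $k$ to have
  compact support. We take $\epsilon_0\leqslant1$ so small that
  \eqref{eq:diff} holds and $\frac12g\leqslant\gamma\leqslant2g$. The
  constants below depend only on $g$ and $h$.

  Let $v\in\mathcal{V}$ and $E=\Vert Dv\Vert_{L^2}$. By \eqref{eq:diff},
  H\"older's inequality and \eqref{eq:Sobolev},
  \[ \begin{aligned}
    \big|(I_\gamma-I_g)(2v+v^2)\big|
      &\leqslant C\int_Me(1+|v|)|Dv|+(e+e^2)(|v|+v^2)\,dV_h\\
      &\leqslant C\big(\Vert e\Vert_{L^2}
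         +\Vert e+e^2\Vert_{L^{2n/(n+2)}}\big)E\\
      &\qquad+C\big(\Vert e\Vert_{L^n}
         +\Vert e+e^2\Vert_{L^{n/2}}\big)E^2\\
      &\leqslant C_1\epsilon(E+E^2).
  \end{aligned} \]
  Now apply Lemma~\ref{lem:parts} with $\psi=(1+v)^2$, first to $\gamma$
  and then to $g$:
  \[ \begin{aligned}
    \int_MR(\gamma)\psi\,dV_\gamma&=m(\gamma)+I_\gamma(\psi)\\
      &\geqslant m(\gamma)-m(g)+(I_\gamma-I_g)(\psi)\\
      &\geqslant m(\gamma)-m(g)+S(\gamma)-S(g)-C_1\epsilon(E+E^2).
  \end{aligned} \]
  We also have $\int|\nabla v|_\gamma^2\,dV_\gamma\geqslant2cE^2$ for some
  $c>0$. If $\epsilon_0\leqslant c/C_1$, then
  \[ 2cE^2-C_1\epsilon(E+E^2)\geqslant cE^2-C_1\epsilon E
     \geqslant-C_2\epsilon^2, \]
  where $C_2=C_1^2/(4c)$. So Lemma~\ref{lem:conformal} applies, and gives
  \[ m(\gamma)\geqslant m(\gamma)-m(g)+S(\gamma)-S(g)-C_2\epsilon^2. \]
  Cancelling $m(\gamma)$ we get \eqref{eq:action}.

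  Now let $k\in W^{1,p}$ have compact support. Since \eqref{eq:action} is
  continuous in $k$, it is enough to find, for small $\eta>0$, an
  admissible $\gamma$ with $\Vert\gamma-(g+k)\Vert\leqslant\eta$. Take a
  locally finite partition of unity $\{\zeta_i\}_{i\geqslant1}$ with
  compact supports in coordinate charts. Mollify each $\zeta_i(g+k)$,
  keeping the supports locally finite, with an error at most $2^{-i}\eta$
  in the norm $\Vert\cdot\Vert$. All but finitely many of these tensors
  are $C^2$. For these we also require the error and its first two
  derivatives to be at most $2^{-i}\rho^{-\delta-n}$. The sum $\gamma$ of
  the mollified tensors is a smooth metric, asymptotically flat in
  $C^2_\delta$, and $R(\gamma)=R(g)+O(\rho^{-\delta-n})$ near infinity. So
  $\gamma$ is admissible.
\end{proof}

\begin{rem}
  Even for smooth $k$, the metric $g+tk$ may violate \eqref{eq:H}. Its
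  scalar curvature then has a negative part concentrated on $\Sigma$, so
  the usual conformal correction, which needs the negative part to be
  small in $L^{n/2}$, does not apply. The proof above needs only that the
  change in scalar curvature is small when tested against $2v+v^2$.
\end{rem}

\section{Harmonic coordinates}\label{sec:harmonic}
In the remaining sections $\nabla$, $\Delta$ and pointwise norms refer to
$g$. For $u\in W^{2,p}_{loc}$ the Hessian $\nabla^2u$ lies in $L^p_{loc}$,
and so does the vector field
\[ Y(u)=\nabla_{\nabla u}\nabla u-(\Delta u)\nabla u. \]
We first write the Bochner formula in a way that does not mention
curvature.

\begin{lem}\label{lem:Bochner}
  Let $u\in W^{2,p}_{loc}$ and $\chi\in C^\infty_c(M)$. Then the tensor
  \[ k=\chi\Big(du\otimes du-\frac{|\nabla u|^2}{n-2}\,g\Big) \]
  lies in $W^{1,p}$, and
  \[ S'_g(k)=\int_M\chi\big(|\nabla^2u|^2-(\Delta u)^2\big)
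     +d\chi(Y(u))\,dV_g. \]
\end{lem}
\begin{proof}
  Since $p>n$, the space $W^{1,p}_{loc}$ is an algebra. So $k\in W^{1,p}$,
  and both sides of the identity depend continuously on
  $(g,u)\in W^{1,p}\times W^{2,p}$ near the support of $\chi$. We may
  therefore assume that $g$ and $u$ are smooth. The divergence term in
  \eqref{eq:R} does not affect compactly supported variations, so the
  first variation formula for the total scalar curvature gives
  \[ S'_g(k)=-\int_M\big\langle\Ric-\tfrac12Rg,k\big\rangle\,dV_g
     =-\int_M\chi\Ric(\nabla u,\nabla u)\,dV_g. \]
  In the second step we used that $\Ric-\frac12Rg$ has trace
  $-\frac{n-2}{2}R$. The result now follows by integrating the Bochner
  formula
  \[ \Div Y(u)=|\nabla^2u|^2-(\Delta u)^2+\Ric(\nabla u,\nabla u) \]
  against $\chi$.
\end{proof}

The functions $\Delta x^a$ are bounded and $O(\rho^{-\delta-1})$, so they
lie in $L^p_{\tau+1}$. By Theorem~\ref{thm:linear} with $\sigma=\tau-1$,
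there are functions
\[ u^a=x^a+w^a,\qquad \Delta u^a=0,\qquad w^a\in W^{2,p}_{\tau-1}, \]
for $a=1,\ldots,n$. Let $A_r=\{r\leqslant|x|\leqslant2r\}$. The Morrey and
H\"older inequalities give
\begin{equation}\label{eq:w}
  |w^a|+\rho|Dw^a|=O(\rho^{1-\tau}),\qquad
  \int_{A_r}|D^2w^a|\,dx=O(r^{n-\tau-1}).
\end{equation}
Fix a smooth non-increasing function $\beta$, equal to 1 on $(-\infty,1]$
and to 0 on $[2,\infty)$, and put $\chi_r=\beta(\rho/r)$.

\begin{lem}\label{lem:flux}
  The vector field $Y=\sum_aY(u^a)$ satisfies
  \[ \lim_{r\to\infty}\int_Md\chi_r(Y)\,dV_g=-m(g). \]
\end{lem}
\begin{proof}
  For large $r$ the form $d\chi_r$ is supported in $A_r$ and has size
  $O(r^{-1})$. We compute in the asymptotic coordinates, summing over
  repeated indices. Write $\approx$ for equality up to a term bounded by
  $C\rho^{-\tau}(|D^2w|+\rho^{-\tau-1})$. By \eqref{eq:w} such a term
  changes the integral by $O(r^{n-2-2\tau})$, which tends to zero. For the
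  same reason we may replace $dV_g$ by $dx$.

  We have $u^a_{,i}=\delta_{ai}+O(\rho^{-\tau})$ and
  $\nabla_i\nabla_ju^a\approx w^a_{,ij}-\Gamma^a_{ij}$. Hence
  \[ \begin{aligned}
    Y^i&\approx\nabla_i\nabla_ju^j-\nabla_j\nabla_ju^i\\
       &\approx(w^j_{,i}-w^i_{,j})_{,j}+\Gamma^i_{jj}-\Gamma^j_{ij}\\
       &\approx(w^j_{,i}-w^i_{,j})_{,j}+g_{ij,j}-g_{jj,i}.
  \end{aligned} \]
  The first term contributes nothing, since after an integration by parts
  it pairs an antisymmetric matrix with the Euclidean Hessian of $\chi_r$.
  The remaining terms contribute
  \[ \int_1^2\beta'(s)\int_{\partial B_{rs}}
     (g_{ij,j}-g_{jj,i})\,dS^i\,ds, \]
  which tends to $-m(g)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorems~\ref{thm:Miao} and~\ref{thm:zeromass}]
  Taking $k=0$ in Theorem~\ref{thm:action} gives $m(g)\geqslant0$.

  Assume that $m(g)=0$, and let $k\in W^{1,p}$ be a compactly supported
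  symmetric 2-tensor. Theorem~\ref{thm:action} gives
  \[ S(g+tk)-S(g)\leqslant Ct^2\Vert k\Vert^2 \]
  for small $t$ of either sign, so $S'_g(k)=0$. Apply
  Lemma~\ref{lem:Bochner} to each $u^a$ with $\chi=\chi_r$, and sum over
  $a$. Together with Lemma~\ref{lem:flux} this yields
  \[ \sum_a\int_M|\nabla^2u^a|^2\,dV_g
     =-\lim_{r\to\infty}\int_Md\chi_r(Y)\,dV_g=m(g)=0. \]
  Thus $\nabla^2u^a=0$ almost everywhere. The functions
  $g(\nabla u^a,\nabla u^b)$ lie in $W^{1,p}_{loc}$ and have zero
  derivative, so they are constant. By \eqref{eq:w} they equal
  $\delta_{ab}$. This means that the $C^1$ map
  \[ \phi=(u^1,\ldots,u^n):M\to\mathbf{R}^n \]
  is a local diffeomorphism with $\phi^*g_{Eucl}=g$. It is proper, again
  by \eqref{eq:w}, so it is a covering map. As $M$ is connected and
  $\mathbf{R}^n$ is simply connected, $\phi$ is a diffeomorphism.

  Finally, the equation $\nabla^2u^a=0$ reads
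  $D_iD_ju^a=\Gamma^l_{ij}D_lu^a$. The right hand side is bounded because
  $g$ is Lipschitz. So $\phi$ is of class $C^{1,1}$, and hence so is its
  inverse.
\end{proof}

\end{document}
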